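\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{sectsty}
\subsectionfont{\normalfont\itshape}
\subsubsectionfont{\normalfont\itshape}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\title{Seidel operators and the Chern class of a Hamiltonian loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the vertical first Chern class of a Hamiltonian fibration over $S^2$ is determined by its restriction to a fiber and the cohomology ring of the fibration. The Maslov-type invariants of a Hamiltonian loop therefore depend only on its homotopy class as a loop of continuous maps. As an application, we confirm in dimension four McDuff's expectation that twisted blow-up loops cannot be made symplectic for any symplectic form. We also extend Polterovich's action--Maslov bound on the Hofer norm to all closed symplectic manifolds.
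\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Which loops of diffeomorphisms of a closed manifold can be deformed to Hamiltonian loops, and how much do the symplectic invariants of such a loop know beyond its topology? We derive a constraint that bears on both questions and holds on every closed symplectic manifold. It comes from taking the trace of a commutation relation satisfied by counts of holomorphic sections.

\subsection{Hamiltonian loops and their fibrations}

\subsubsection{}
Let $(M, \omega)$ be a closed connected symplectic manifold of dimension $2n$. A loop $\phi = \{\phi_\theta\}$ in $\Ham(M, \omega)$, used as a clutching function, defines an $M$-bundle $\pi: P_\phi \to S^2$. We write $b \in H^2(P_\phi; \Z)$ for the pullback of the positive generator of $H^2(S^2; \Z)$ and $T^v$ for the vertical tangent bundle. Two further classes of degree two are attached to the loop. The \textit{coupling class} $u_\phi$ is the unique extension of $[\omega]$ with $u_\phi^{n + 1} = 0$, and the \textit{vertical Chern class} is $c_\phi = c_1(T^v)$.

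\subsubsection{} \label{invariants}
The standard numerical invariants of $\phi$ are built from these two classes. Seidel's Maslov index \cite{seidel} is
\begin{equation}
    \overline{I}_c(\phi) = c_\phi(\sigma) \bmod N,
\end{equation}
where $\sigma$ is any section and $N$ generates $c_1(\pi_2(M)) \subset \Z$. Lalonde, McDuff and Polterovich \cite{lmp} introduced the homomorphisms
\begin{equation}
    I_k(\phi) = \int_{P_\phi} c_\phi^k \, u_\phi^{n + 1 - k}.
\end{equation}
The first of these extends the Futaki invariant from K\"ahler isometries to all Hamiltonian loops \cite{shelukhin10}, \cite{shelukhin14}. If $[\omega] = \lambda c_1$ on $\pi_2(M)$, there is also Polterovich's mixed action--Maslov homomorphism \cite{polterovich97}, which up to normalization is $I(\phi) = (u_\phi - \lambda c_\phi)(\sigma)$.

\subsubsection{} \label{twistor}
The class $u_\phi$ is topological by its definition. The class $c_\phi$ uses the complex structure of $T^v$, and its restriction to a fiber fixes it only up to a multiple of $b$. For families of complex manifolds this ambiguity really occurs. The twistor space of a K3 surface is smoothly the product $K3 \times S^2$ and all its fibers are K\"ahler. Its vertical Chern class is $2b$, whereas that of the constant family is zero.

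\subsubsection{}
Our tool is the operator on the cohomology of $M$ that counts holomorphic sections of $P_\phi$. When $\phi$ is a circle action, its equivariant version is the shift operator of enumerative geometry. That operator intertwines quantum connections and can be studied by localization \cite{bmo}, \cite{iritani}, \cite{lj}. A general loop in the nonabelian group $\Ham(M, \omega)$ offers no torus action with which to localize. An infinitesimal form of the intertwining relation survives nevertheless, and its trace can be evaluated without computing any curve count.

\subsection{Statement of results}

\subsubsection{}
The real cohomology of $P_\phi$ is a free module over $\R[b]/b^2$, by \cite{lmp}, \cite{mcduff00}. Multiplication by a class $D \in H^2(P_\phi)$ preserves the even and the odd part of this module. We write its traces on these two parts as $\tau^+(D) \, b$ and $\tau^-(D) \, b$. Our main result (Theorem \ref{main}) is
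\begin{equation} \label{introtrace}
    \tau^+(c_\phi) = \tau^-(c_\phi) = 0.
\end{equation}
Since $\tau^+(b) = \dim H^{\text{even}}(M)$ is positive, the first equation singles out $c_\phi$ among the extensions of $c_1(M)$.

\subsubsection{}
It follows (Theorem \ref{rigidity}) that all the invariants of Section \ref{invariants} depend only on the image of $\phi$ in $\pi_1(\Map(M, M))$, where $\Map(M, M)$ is the space of continuous self-maps. In particular, they vanish on every Hamiltonian loop that is contractible in $\Diff(M)$. Another consequence is that nothing like a twistor sphere can be formed from cohomologous symplectic forms (Proposition \ref{spheres}).

\subsection{Relation to twisted blow-ups}

\subsubsection{}
McDuff asked how $\pi_1(\Ham)$ is related to $\pi_1(\Diff)$ \cite[Question 1.4]{mcduffsurvey}, and proposed a general source of loops that should separate them \cite{mcduffblowup}. Let $X$ be a closed oriented manifold of dimension $2n \geq 4$. Blow up $S^2 \times X$ along $S^2 \times \{x\}$, using a complex structure of nonzero degree $\ell$ on the trivial normal bundle. The result is a bundle over $S^2$ with fiber $M = X \# \overline{\CP}{}^n$, and hence a class $\gamma_\ell \in \pi_1(\Diff(M))$.

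Suppose that $X$ has a class $a \in H^2(X)$ with $a^n \neq 0$. McDuff showed that $\gamma_\ell$ is then nontrivial, and expected that it is not Hamiltonian for \textit{any} symplectic form on $M$ \cite[Section 2.2]{mcduffsurvey}. She obtained results of this kind for the one-point blow-up of $\CP^2$ and for blow-ups of $T^4$.

\subsubsection{}
Theorem \ref{blowup} proves this expectation in dimension four, for every $X$ that is not a rational homology sphere. It also proves it in all dimensions divisible by four when $X$ has a nonzero odd Betti number. We need no information about which symplectic forms exist on $M$.

The theorem cannot be deduced from the almost complex structure alone. For $X = K3$ and $\ell = 2$, the bundle is the blow-up of the twistor space along a twistor line, which is a holomorphic family of K\"ahler surfaces.

\subsection{Application to genera and the Hofer norm}

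\subsubsection{}
Subtracting the two equations in \eqref{introtrace} gives a relation for a Chern number in every dimension,
\begin{equation}
    \int_{P_\phi} c_1(T^v) \, c_n(T^v) = 0.
\end{equation}
We deduce that the Hirzebruch genus $\chi_y$ is multiplicative modulo $(1 + y)^4$ in all Hamiltonian fibrations. It is multiplicative without qualification when the total space has real dimension at most eight (Theorem \ref{genus}).

\subsubsection{}
The traces of the coupling class are the valuations of the determinants of the Seidel operator (Theorem \ref{determinant}). This gives the bound
\begin{equation}
    \|\phi\|_\infty \geq \frac{|\tau^+(u_\phi)|}{\dim H^{\text{even}}(M)}
\end{equation}
for the stable Hofer norm (Theorem \ref{hofer}). The right hand side is read off from the cohomology ring of $P_\phi$. For monotone $M$ it equals $|I(\phi)|$, and the bound is then Polterovich's \cite{polterovich97}.

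\subsection{Outline of the paper}
Section \ref{traces} defines the traces, lists the facts from Gromov--Witten theory that we quote, and proves the intertwining relation. Section \ref{chern} applies the relation to $c_\phi$, and Section \ref{metric} applies it to $u_\phi$. Appendix \ref{circle} makes the formulas explicit for circle actions.

\subsection{Remaining questions and relation to other work}

\subsubsection{Relation to prior work}
The invertibility of the section count, on which everything here rests, is due to Seidel \cite{seidel}, to Lalonde, McDuff and Polterovich \cite{lmp}, and in full generality to McDuff \cite{mcduff00}. The paper \cite{lmp} shows that whether a symplectic loop is Hamiltonian is a topological property. Theorem \ref{rigidity} extends this rigidity to the invariants of the loop.

McDuff \cite{mcduff00} already applied associativity in section classes of $P_\phi$, and used it to split the cohomology ring when the fiberwise Gromov--Witten invariants vanish. Theorem \ref{intertwining} uses the same input with no vanishing hypothesis. When $c_1$ vanishes on $\pi_2(M)$, the equality $\overline{I}_c = 0$ follows from invertibility for degree reasons, as in \cite{seidel}. For circle actions with isolated fixed points, \eqref{introtrace} follows from Hattori's symmetry of the isotropy weights \cite{hattori}. The toric case of our Hofer bound involves the centroid of the vertices of the moment polytope, which appears in the work of Entov and Polterovich \cite{ep} and of Shelukhin \cite{shelukhin10}.

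\subsubsection{Higher dimensions}
We do not settle McDuff's expectation when $n$ is odd, or when $n \geq 4$ is even and $X$ has no odd cohomology. In those cases we obtain only the numerical conditions \eqref{blowupconditions}. We also do not know whether $\chi_y$ is multiplicative in all Hamiltonian fibrations of real dimension ten or more.

\section{Traces, sections and associativity} \label{traces}
The argument compares a trace defined by the cup product with a trace defined by counts of sections. We introduce them in this order. Cohomology has real coefficients unless others are shown.

\subsection{Traces on split fibrations}

\subsubsection{} \label{blocks}
Let $\pi: P \to S^2$ be a smooth bundle with closed connected fiber, and let $i: M \to P$ be the inclusion of one fiber. Put $H = H^*(M)$ and $V = H^*(P)$. Write $H^+$ and $H^-$ for the even and odd parts of $H$, and $r^\pm = \dim H^\pm$. The Gysin map $i_*$ raises degrees by two, and $i_* i^*$ is multiplication by $b$.

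We call $P$ \textit{split} if $i^*$ is surjective. The Wang sequence then becomes
\begin{equation}
    0 \to H \xrightarrow{\, i_* \,} V \xrightarrow{\, i^* \,} H \to 0.
\end{equation}
Choose a degree-preserving right inverse $s$ of $i^*$, and identify $H \oplus H$ with $V$ by $(x, y) \mapsto s(x) + i_*(y)$. Since $i_*(y) = b \, s(y)$, the image under $s$ of a basis of $H$ is a basis of $V$ over $\R[b]/b^2$.

Multiplication by $b$ and by a class $D \in H^2(P)$ have the block forms
\begin{equation}
    b = \begin{bmatrix} 0 & 0 \\ 1 & 0 \end{bmatrix}, \qquad D = \begin{bmatrix} D_0 & 0 \\ D_1 & D_0 \end{bmatrix}.
\end{equation}
Here $D_0$ is multiplication by $i^* D$, and $D_1$ preserves degrees. We define
\begin{equation}
    \tau^\pm(D) = \tr(D_1 \, | \, H^\pm).
\end{equation}

\begin{prop} \label{welldefined}
The linear functionals $\tau^\pm$ do not depend on $s$, and $\tau^\pm(b) = r^\pm$. If $F: P \to P'$ is a continuous map of split bundles over $S^2$ that is the identity on $M$, then $\tau^\pm(F^* D) = \tau^\pm(D)$.
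\end{prop}

\begin{proof}
Any other right inverse is $s + i_* f$ with $f: H \to H$ of degree $-2$. This change replaces $D_1$ by $D_1 + [D_0, f]$. Both $D_0$ and $f$ preserve $H^\pm$, so the commutator has trace zero on each of them. The value on $b$ is visible from its block form.

For the last claim, choose a right inverse $s'$ for $P'$ and use $s = F^* s'$ for $P$. Since $F^* b = b$, the ring homomorphism $F^*$ is then the identity of $H \oplus H$.
\end{proof}

\subsubsection{}
The difference of the two traces is a characteristic number, by a fiberwise form of the Lefschetz formula.

\begin{prop} \label{euler}
Let $P$ be split, with oriented fibers of even dimension. Then
\begin{equation}
    \tau^+(D) - \tau^-(D) = \int_P D \, e(T^v).
\end{equation}
\end{prop}

\begin{proof}
Put $R = H^*(S^2) = \R[b]/b^2$, and let $\{x_j\}$ be the image under $s$ of a homogeneous basis of $H$. The $R$-valued pairing $\pi_*(xy)$ on $V$ reduces modulo $b$ to the Poincar\'e pairing of $M$, so it is perfect. Let $\{x^j\}$ be the dual basis, with $\pi_*(x_j x^k) = \delta_{jk}$.

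By the Leray--Hirsch theorem, $H^*(P \times_{S^2} P) = V \otimes_R V$. The class $\Delta$ of the diagonal is characterized by $(\mathrm{pr}_1)_*(\Delta \cdot \mathrm{pr}_2^* y) = y$ for all $y$, which gives $\Delta = \sum_j (-1)^{|x_j|} x_j \otimes x^j$. The normal bundle of the diagonal is $T^v$, so $e(T^v) = \sum_j (-1)^{|x_j|} x_j x^j$. Finally, $\pi_*(D x_j x^j)$ is the coefficient of $x_j$ in $D x_j$. For degree reasons this is $b$ times the $j$-th diagonal entry of $D_1$. Summing over $j$ proves the formula.
\end{proof}

\subsection{Counts of sections} \label{gw}

\subsubsection{}
Now let $P = P_\phi$ for a Hamiltonian loop $\phi$, and abbreviate $u = u_\phi$ and $c = c_\phi$. A symplectic form $\Omega$ on $P$ is \textit{compatible} if it restricts to $\omega$ on the fibers and induces the standard orientation. Compatible forms exist in the class $u + \kappa b$ for large $\kappa$, and they all have the same genus zero Gromov--Witten invariants $\langle \dots \rangle_A$, where $A \in H_2(P; \Z)$. We use these invariants as in \cite{mcduff00}; see also \cite{fo}, \cite{ms}. No positivity assumption is made on $M$.

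For $D \in H^2(P)$, define endomorphisms of $V$ by
\begin{equation}
    \int_P (m_A(D) x) \, y = \langle D, x, y \rangle_A, \qquad \int_P (T_A x) \, y = \langle x, y \rangle_A,
\end{equation}
the second for $A \neq 0$ only. We quote the following properties.
\begin{enumerate}
    \item[(G1)] We have $m_0(D) = D$, and $m_A(D) = D(A) \, T_A$ for $A \neq 0$.
    \item[(G2)] For all $A$ and all $D, D' \in H^2(P)$, we have $\sum_{A' + A'' = A} [m_{A'}(D), m_{A''}(D')] = 0$.
    \item[(G3)] If $T_A \neq 0$, then $b(A) \geq 0$ and $\Omega(A) > 0$ for every compatible $\Omega$. Only finitely many such $A$ have $\Omega(A)$ below a given bound.
    \item[(G4)] Each $T_A$ preserves parity. If $b(\sigma) = 1$, then $S_\sigma := i^* T_\sigma i_*$ maps $H^k(M)$ to $H^{k - 2c(\sigma)}(M)$.
\end{enumerate}
Property (G1) consists of the axiom for constant maps and the divisor axiom. Property (G2) says that the operators of quantum multiplication by $D$ and $D'$ commute, which follows from associativity. Property (G3) is Gromov compactness, together with the existence of a tame almost complex structure for which $\pi$ is holomorphic. Property (G4) is the dimension formula: the two-pointed moduli space in class $\sigma$ has virtual dimension $2n + 4 + 2c(\sigma)$.

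\subsubsection{}
Let $\Lambda$ be the Novikov field of series $\sum_j a_j t^{\lambda_j}$ with $a_j, \lambda_j \in \R$ and $\lambda_j \to +\infty$. The valuation of a nonzero series is its lowest exponent. By (G3), the sums
\begin{equation}
    S = \sum_{b(\sigma) = 1} S_\sigma \, t^{u(\sigma)}, \qquad S_D = \sum_{b(\sigma) = 1} D(\sigma) \, S_\sigma \, t^{u(\sigma)}
\end{equation}
are endomorphisms of $H \otimes \Lambda$. The first is the \textit{Seidel operator} $S = S(\phi)$. The remaining fact that we quote is the following.

\begin{theorem}[{\cite{seidel}, \cite{lmp}, \cite[Section 2.1]{mcduff00}}] \label{seidelthm}
For every closed symplectic manifold, $S(\phi)$ is invertible, and $\phi \mapsto S(\phi)$ is a homomorphism on $\pi_1(\Ham(M, \omega))$.
\end{theorem}

In the notation of \cite{mcduff00}, the operator $S(\phi)$ is Poincar\'e dual to $t^{u(\sigma)} \Psi_{\phi, \sigma}$, after the change of coefficients $e^{-B} \mapsto t^{\omega(B)}$. Since $S$ factors through $i^*$, the theorem shows in particular that $P$ is split.

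\subsection{The intertwining relation}

\subsubsection{}
Fix $D \in H^2(P)$. Let $\mathcal{F}$ be the set of nonzero classes $A$ with $b(A) = 0$ and $T_A \neq 0$. Applying (G3) to a form in the class $u + \kappa b$, we see that
\begin{equation} \label{positive}
    u(A) > 0 \quad \text{for all } A \in \mathcal{F}.
\end{equation}
Consider the following endomorphisms of $V \otimes \Lambda$:
\begin{equation}
    K = D + \sum_{A \in \mathcal{F}} D(A) \, T_A \, t^{u(A)}, \qquad T = \sum_{b(\sigma) = 1} T_\sigma \, t^{u(\sigma)}, \qquad T_D = \sum_{b(\sigma) = 1} D(\sigma) \, T_\sigma \, t^{u(\sigma)}.
\end{equation}
By (G1), the parts of quantum multiplication by $D$ of degree zero and one over the base are $K$ and $T_D$. For quantum multiplication by $b$, the corresponding parts are $b$ and $T$. By (G3) there are no parts of negative degree.

Take $D' = b$ in (G2) and multiply by $t^{u(A)}$. Summing first over $b(A) = 0$ and then over $b(A) = 1$ gives
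\begin{equation} \label{commutators}
    [K, b] = 0, \qquad [K, T] = [b, T_D].
\end{equation}

\subsubsection{}
We now use the block decomposition of Section \ref{blocks}. The first equation in \eqref{commutators} says that $K$ is lower triangular with equal diagonal blocks. The upper right block of an operator $L$ is $i^* L i_*$. Thus
\begin{equation}
    K = \begin{bmatrix} K_0 & 0 \\ K_1 & K_0 \end{bmatrix}, \qquad T = \begin{bmatrix} Y & S \\ * & * \end{bmatrix}, \qquad T_D = \begin{bmatrix} * & S_D \\ * & * \end{bmatrix}
\end{equation}
for some $K_0$, $K_1$ and $Y$. All blocks preserve parity. For $A \in \mathcal{F}$, let $\nu_A^\pm \in \R$ be the trace on $H^\pm$ of the lower left block of $T_A$.

\begin{theorem} \label{intertwining}
For every $D \in H^2(P)$ we have
\begin{equation} \label{operatoridentity}
    K_1 = S^{-1} S_D + [K_0, S^{-1} Y].
\end{equation}
Consequently,
\begin{equation} \label{traceidentity}
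    \tr(S^{-1} S_D \, | \, H^\pm \otimes \Lambda) = \tau^\pm(D) + \sum_{A \in \mathcal{F}} D(A) \, \nu_A^\pm \, t^{u(A)},
\end{equation}
and $\tau^\pm(D)$ is the coefficient of $t^0$ in the left hand side.
\end{theorem}

\begin{proof}
The top row of $[K, T]$ is $([K_0, Y] - S K_1, \; [K_0, S])$, and the top row of $[b, T_D]$ is $(-S_D, \; 0)$. The second equation in \eqref{commutators} therefore gives
\begin{equation}
    S K_1 = S_D + [K_0, Y], \qquad [K_0, S] = 0.
\end{equation}
By Theorem \ref{seidelthm} we may multiply the first of these on the left by $S^{-1}$. By the second, $S^{-1}$ commutes with $K_0$, and we obtain \eqref{operatoridentity}.

Now take traces on $H^\pm \otimes \Lambda$. The commutator contributes nothing, and by the definition of $K$ the trace of $K_1$ is the right hand side of \eqref{traceidentity}. The last assertion follows from \eqref{positive}.
\end{proof}

\section{Topological consequences: rigidity of the Chern class} \label{chern}

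\subsection{The trace of the vertical Chern class}

\subsubsection{}
For $D = c$, the weight $D(\sigma)$ in $S_D$ records the amount by which $S_\sigma$ shifts degrees. This determines the left hand side of \eqref{traceidentity}.

\begin{theorem} \label{main}
For every Hamiltonian loop $\phi$ on a closed connected symplectic manifold,
\begin{equation}
    \tau^+(c_\phi) = \tau^-(c_\phi) = 0.
\end{equation}
Moreover, $c_\phi$ is the only class in $H^2(P_\phi; \Z)$ that restricts to $c_1(M)$ and is annihilated by $\tau^+$.
\end{theorem}

\begin{proof}
Let $\mu$ act on $H^k(M)$ as multiplication by $k/2$. By (G4), we have $S_\sigma \mu - \mu S_\sigma = c(\sigma) S_\sigma$. Summing over $\sigma$ gives $S_c = S \mu - \mu S$, so that
\begin{equation}
    S^{-1} S_c = \mu - S^{-1} \mu S.
\end{equation}
This operator has trace zero on both $H^+ \otimes \Lambda$ and $H^- \otimes \Lambda$. The first claim now follows from Theorem \ref{intertwining}.

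By the integral Wang sequence, every extension of $c_1(M)$ is $c_\phi + m b$ for some $m \in \Z$. Its trace $\tau^+$ is $m r^+$, which vanishes only for $m = 0$.
\end{proof}

\subsubsection{}
The next statement compares loops that may be Hamiltonian for different symplectic forms.

\begin{theorem} \label{rigidity}
Let $\omega$ and $\omega'$ be symplectic forms on $M$ with the same first Chern class. Let $\phi$ and $\phi'$ be loops in $\Ham(M, \omega)$ and $\Ham(M, \omega')$ that are homotopic in $\Map(M, M)$. Then there is a continuous map $F: P_\phi \to P_{\phi'}$ over $S^2$ that is the identity on $M$, and every such map satisfies
\begin{equation}
    F^* c_{\phi'} = c_\phi \in H^2(P_\phi; \Z).
\end{equation}
In particular, $\overline{I}_c(\phi) = \overline{I}_c(\phi')$. If also $[\omega] = [\omega']$, then $I_k(\phi) = I_k(\phi')$ for all $k$, and $I(\phi) = I(\phi')$ whenever $I$ is defined.
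\end{theorem}

\begin{proof}
Write $P_\phi = (D^2_+ \times M) \cup (D^2_- \times M)$, where $(\theta, x)_+$ is glued to $(\theta, \phi_\theta(x))_-$ and the distinguished fiber lies over $D^2_+$. The loop $\phi'_\theta \phi_\theta^{-1}$ is contractible in $\Map(M, M)$, so it extends to a family of maps $g_z$ for $z \in D^2_-$. Let $F$ be the identity on $D^2_+ \times M$, and let it be $(z, x) \mapsto (z, g_z(x))$ on $D^2_- \times M$. These definitions agree along the boundary.

For any $F$ as in the statement, $F^* c_{\phi'}$ restricts to $c_1(M)$. It is annihilated by $\tau^+$, by Proposition \ref{welldefined} and Theorem \ref{main} for $\phi'$. The uniqueness in Theorem \ref{main} shows that it equals $c_\phi$.

If $[\omega] = [\omega']$, then $F^* u_{\phi'}$ extends $[\omega]$ and has vanishing top power, so it equals $u_\phi$. In this case $F$ has degree one, because $F^*(b \, u_{\phi'}^n) = b \, u_\phi^n$. Since $F$ also takes sections to sections, the remaining claims follow.
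\end{proof}

\subsubsection{}
The example of Section \ref{twistor} can now be excluded from symplectic geometry on every closed manifold.

\begin{prop} \label{spheres}
Let $\omega_z$, $z \in S^2$, be a smooth family of cohomologous symplectic forms on a closed connected manifold $M$. For every $x \in M$, the symplectic vector bundle over $S^2$ with fibers $(T_x M, \omega_z)$ is trivial.
\end{prop}

\begin{proof}
By Moser's theorem, the forms $\omega_z$ make $S^2 \times M \to S^2$ a locally trivial symplectic fibration. A symplectic fibration over $S^2$ is Hamiltonian if and only if the symplectic class of the fiber extends to the total space \cite[Section 3]{lmp}, which is the case here.

Compute $\tau^+$ with $s = \mathrm{pr}_M^*$. Since this $s$ is a ring homomorphism, $\tau^+(\mathrm{pr}_M^* c_1(M)) = 0$. Theorem \ref{main} then gives $c = \mathrm{pr}_M^* c_1(M)$, so $c$ vanishes on $S^2 \times \{x\}$. A complex vector bundle of degree zero over $S^2$ is trivial.
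\end{proof}

\subsection{Twisted blow-ups}

\subsubsection{}
Let $X$ be a closed connected oriented manifold of dimension $2n \geq 4$, let $x \in X$, and let $\ell$ be an even integer. Let $W$ be the complex vector bundle of rank $n$ and degree $\ell$ over $S^2$. Since $\ell$ is even, $W$ is trivial as an oriented real bundle. We may therefore identify it, fiber by fiber, with a tubular neighborhood of $S^2 \times \{x\}$ in $S^2 \times X$.

Blowing up the zero section replaces it by the bundle of lines $\mathbb{P}(W)$. The result is a smooth bundle $P \to S^2$ with fiber $M = X \# \overline{\CP}{}^n$. We denote its clutching class by $\gamma_\ell \in \pi_1(\Diff(M))$. The manifolds $M$ and $P$ carry the orientations induced from $X$.

\subsubsection{}
Let $E \in H^2(P)$ be Poincar\'e dual to $\mathbb{P}(W)$. Its restriction to $\mathbb{P}(W)$ is $-h$, where $h = c_1(\mathcal{O}(1))$ satisfies $h^n + \ell \, b h^{n - 1} = 0$ and $\int_{\mathbb{P}(W)} b h^{n - 1} = 1$. Hence
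\begin{equation} \label{Enumbers}
    \int_P b E^n = (-1)^{n - 1}, \qquad \int_P E^{n + 1} = (-1)^{n - 1} \ell.
\end{equation}
We pull back classes from $X$ to $P$ without changing their names. Since $\mathbb{P}(W)$ maps to the point $x$, we have $a E = 0$ for every $a \in H^{> 0}(X)$.

\begin{prop} \label{blowuptraces}
The bundle $P$ is split. For $a \in H^2(X)$ we have
\begin{equation}
    \tau^\pm(a) = 0, \qquad \tau^+(E) = \ell, \qquad \tau^-(E) = 0.
\end{equation}
\end{prop}

\begin{proof}
A homogeneous basis of $H^*(X)$, together with $E, \dots, E^{n - 1}$, restricts to a basis of $H^*(M)$. So $P$ is split, and we may take $s(H)$ to be the span of these classes. Multiplication by $a$ preserves this span, which gives $\tau^\pm(a) = 0$.

Multiplication by $E$ sends every basis element except $E^{n - 1}$ into the span. For the exception, write
\begin{equation}
    E^n = a' + b \, a'' + \alpha \, b E^{n - 1}, \qquad a' \in H^{2n}(X), \quad a'' \in H^{2n - 2}(X), \quad \alpha \in \R.
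\end{equation}
Then $\tau^+(E) = \alpha$ and $\tau^-(E) = 0$. Multiplying this equation by $E$ and using \eqref{Enumbers} gives $\alpha = \ell$.
\end{proof}

\subsubsection{}
In the following theorem the symplectic form is arbitrary. In particular, it may induce either orientation of $M$.

\begin{theorem} \label{blowup}
Let $\ell \neq 0$, and assume one of the following:
\begin{enumerate}
    \item[(i)] $n$ is even and $X$ has a nonzero odd Betti number;
    \item[(ii)] $n = 2$ and $X$ is not a rational homology sphere.
\end{enumerate}
Then there is no symplectic form on $M$ for which $\gamma_\ell$ is represented by a loop of symplectomorphisms.
\end{theorem}

\begin{proof}
Suppose that there is one. Then $P$ is a symplectic fibration. It is split, so the symplectic class extends, and $P$ is Hamiltonian \cite[Section 3]{lmp}. Write its vertical Chern class in real cohomology as
\begin{equation}
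    c = a - k E + m b, \qquad a \in H^2(X).
\end{equation}
The traces do not depend on an orientation of $M$. Theorem \ref{main} and Proposition \ref{blowuptraces} therefore give, for any $n$,
\begin{equation} \label{blowupconditions}
    m \, r^+ = k \ell, \qquad m \, r^- = 0.
\end{equation}

The number $k$ is the value of $c$ on a line $L$ in the exceptional divisor of $M$. It is thus an integer congruent to $w_2(M)(L)$ modulo $2$. As a real bundle, $TM|_L = T\CP^{n - 1}|_L \oplus \mathcal{O}(-1)$, so $k \equiv n - 1 \pmod 2$. In both cases of the theorem $n$ is even, so $k$ is odd. The first equation in \eqref{blowupconditions} gives $m \neq 0$, and the second then gives $r^- = 0$. Since $X$ and $M$ have the same odd Betti numbers, this proves (i).

In case (ii) we may now assume that $X$ has no odd cohomology. Then $b_2(X) \geq 1$, so $r^+ = b_2(X) + 3 \geq 4$. The complex structure on $T^v$ gives
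\begin{equation} \label{wu}
    c^2 = p_1(T^v) + 2 \eta \, e(T^v),
\end{equation}
where $\eta = 1$ if the symplectic orientation agrees with ours and $\eta = -1$ otherwise. We multiply \eqref{wu} by $E$ and integrate each term.

By \eqref{Enumbers},
\begin{equation}
    \int_P c^2 E = -k^2 \ell + 2 k m.
\end{equation}
The restriction of $T^v$ to $\mathbb{P}(W)$ is, as a real bundle, the sum of the vertical tangent bundle of $\mathbb{P}(W)$ and $\mathcal{O}(-1)$. These have first Chern classes $2h + \ell b$ and $-h$. Since $(2h + \ell b)^2 = 0$, we find
\begin{equation}
    \int_P p_1(T^v) \, E = \int_{\mathbb{P}(W)} \big( (2h + \ell b)^2 + h^2 \big) = -\ell.
\end{equation}
Finally, $\int_P e(T^v) \, E = \ell$ by Propositions \ref{euler} and \ref{blowuptraces}.

Substitute $m = k \ell / r^+$ and divide by $\ell$. The result is
\begin{equation}
    k^2 \Big( 1 - \frac{2}{r^+} \Big) = 1 - 2 \eta \in \{ -1, 3 \}.
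\end{equation}
If $k^2 = 1$, the left hand side lies strictly between $0$ and $1$. If $k^2 \geq 9$, it is at least $9/2$. As $k$ is odd, we have a contradiction.
\end{proof}

Some hypothesis on $X$ is necessary in (ii). For $X = S^4$, the fiber is $\CP^2$ with the reversed orientation, and the structure group of $P$ is $U(2)$ acting linearly. This action preserves the Fubini--Study form.

\subsection{Hirzebruch genera}

\subsubsection{}
Let $Z$ be a closed almost complex manifold of complex dimension $d$. Its Hirzebruch genus $\chi_y(Z)$ is a polynomial in $y$ of degree at most $d$, whose coefficients are combinations of Chern numbers \cite{hirzebruch}. It is multiplicative for products and satisfies $\chi_y = (-y)^d \chi_{1/y}$. Its values at $y = 0$ and $y = 1$ are the Todd genus and the signature. By a computation of Libgober and Wood \cite{lw}, its value and its first two derivatives at $y = -1$ are linear combinations of $c_d[Z]$ and $c_1 c_{d - 1}[Z]$, with coefficients depending only on $d$.

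\subsubsection{}
Let $B$ be a closed connected almost complex manifold of complex dimension $p \geq 1$. Let $\pi: P \to B$ be a smooth bundle with fiber $M$ and structure group $\Ham(M, \omega)$. We give $P$ the almost complex structure of $T^v \oplus \pi^* TB$.

\begin{theorem} \label{genus}
We have $\pi_*(c_1(T^v) \, c_n(T^v)) = 0$ in $H^2(B; \R)$, and
\begin{equation}
    \chi_y(P) \equiv \chi_y(M) \, \chi_y(B) \pmod{(1 + y)^4}.
\end{equation}
If $\dim_\R P \leq 8$, then $\chi_y(P) = \chi_y(M) \, \chi_y(B)$.
\end{theorem}

\begin{proof}
For $B = S^2$, the first claim follows from Theorem \ref{main} and Proposition \ref{euler}. In general it suffices to check it after pulling back to a closed connected oriented surface. The structure group is connected, so a bundle over such a surface is trivial outside a disc. It is therefore pulled back from $S^2$ by a map of degree one, and the first claim follows.

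Put $d = n + p$. We have $c_d(P) = c_n(T^v) \, c_p(B)$ and
\begin{equation}
    c_{d - 1}(P) = c_n(T^v) \, c_{p - 1}(B) + c_{n - 1}(T^v) \, c_p(B).
\end{equation}
Hence $c_d[P] = c_d[M \times B]$, and
\begin{equation}
    c_1 c_{d - 1}[P] - c_1 c_{d - 1}[M \times B] = \int_B \pi_*(c_1(T^v) \, c_n(T^v)) \, c_{p - 1}(B) = 0.
\end{equation}
So $\delta(y) = \chi_y(P) - \chi_y(M \times B)$ vanishes to order at least three at $y = -1$. The symmetry of $\chi_y$ says that $e^{-dz/2} \delta(-e^z)$ is an even function of $z$, so the order is at least four.

If $d \leq 3$, this forces $\delta = 0$. If $d = 4$, then $\delta$ is a constant multiple of $(1 + y)^4$. The group $\pi_1(B)$ acts trivially on $H^*(M)$, so the signature is multiplicative by the theorem of Chern, Hirzebruch and Serre \cite{chs}. Thus $\delta(1) = 0$, and the constant is zero.
\end{proof}

For comparison, the twistor family of Section \ref{twistor} has $\int c_1(T^v) \, c_2(T^v) = 48$.

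\section{Metric consequences: determinants and the Hofer norm} \label{metric}

\subsection{The determinant of the Seidel operator}
We return to $P = P_\phi$ and take $D = u$ in Theorem \ref{intertwining}. In this case $S_u = t \partial_t S$, so \eqref{traceidentity} becomes a differential equation for the determinant of the restriction $S^\pm$ of $S$ to $H^\pm \otimes \Lambda$.

\begin{theorem} \label{determinant}
There are nonzero real constants $C^\pm$ such that
\begin{equation}
    \det S^\pm = C^\pm \, t^{\tau^\pm(u)} \exp \Big( \sum_{A \in \mathcal{F}} \nu_A^\pm \, t^{u(A)} \Big).
\end{equation}
In particular, $\tau^\pm(u)$ is the valuation of $\det S^\pm$.
\end{theorem}

\begin{proof}
The exponential is defined in $\Lambda$ and has valuation zero, by (G3) and \eqref{positive}. The operator $t \partial_t$ is a derivation of $\Lambda$ with kernel $\R$. By Jacobi's formula and \eqref{traceidentity},
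\begin{equation}
    \frac{t \partial_t \det S^\pm}{\det S^\pm} = \tau^\pm(u) + \sum_{A \in \mathcal{F}} u(A) \, \nu_A^\pm \, t^{u(A)}.
\end{equation}
The product of $t^{\tau^\pm(u)}$ and the exponential has the same logarithmic derivative. Its ratio with $\det S^\pm$ is therefore a nonzero constant.
\end{proof}

\subsection{A lower bound for the Hofer norm}

\subsubsection{}
The Hofer norm $\|\phi\|$ of a class $\phi \in \pi_1(\Ham(M, \omega))$ is the infimum of $\int_0^1 (\max G_\theta - \min G_\theta) \, d\theta$ over the Hamiltonians $G$ that generate loops in this class. The stable norm is $\|\phi\|_\infty = \lim_{j \to \infty} \|\phi^j\| / j$.

We use Polterovich's coupling construction \cite{polterovich97}, \cite{polterovichbook} in the following form: for every $\kappa > \|\phi\|$, the class $u_\phi + \kappa b$ contains a compatible symplectic form.

\subsubsection{}
Define $J^+(\phi) = \tau^+(u_\phi)/r^+$, and similarly $J^-(\phi) = \tau^-(u_\phi)/r^-$ when $r^- \neq 0$.

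\begin{theorem} \label{hofer}
On every closed connected symplectic manifold, $J^\pm: \pi_1(\Ham(M, \omega)) \to \R$ are homomorphisms. They depend only on the image of the loop in $\pi_1(\Map(M, M))$ and satisfy
\begin{equation}
    |J^\pm(\phi)| \leq \|\phi\|_\infty.
\end{equation}
If $[\omega] = \lambda c_1$ on $\pi_2(M)$, they coincide with the action--Maslov homomorphism $I$.
\end{theorem}

\begin{proof}
By Theorem \ref{determinant}, $r^\pm J^\pm(\phi)$ is the valuation of $\det S^\pm(\phi)$. This is additive in $\phi$ by Theorem \ref{seidelthm}. Homotopy invariance follows from Proposition \ref{welldefined}, because the map $F$ of Theorem \ref{rigidity} preserves the coupling class.

Let $\kappa > \|\phi\|$. Applying (G3) to a compatible form in the class $u + \kappa b$ shows that $u(\sigma) > -\kappa$ whenever $S_\sigma \neq 0$. Every matrix entry of $S^\pm$ thus has valuation greater than $-\kappa$, and so $\det S^\pm$ has valuation greater than $-r^\pm \kappa$. It follows that $J^\pm(\phi) \geq -\|\phi\|$. Apply this to $\phi^j$ and $\phi^{-j}$, which have the same norm, and divide by $j$ to obtain the stated bound.

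Finally, suppose $[\omega] = \lambda c_1$ on $\pi_2(M)$. A class $\sigma$ with $S_\sigma \neq 0$ is the sum of the class of a section and a spherical class of the fiber. So $D = u - \lambda c$ takes the value $I(\phi)$ on all such classes, and $S_D = I(\phi) \, S$. Theorem \ref{intertwining} gives $\tau^\pm(u - \lambda c) = r^\pm I(\phi)$. By Theorem \ref{main}, the left hand side is $\tau^\pm(u)$.
\end{proof}

\appendix

\section{Circle actions} \label{circle}
For circle actions the traces can be computed by localization.

\subsection{Fixed point formulas}
Let $\phi$ be an action of $\R/\Z$ generated by a Hamiltonian $G$ of mean zero. Then $P_\phi$ is the restriction of the Borel construction to $\CP^1 \subset \CP^\infty$. The equivariant cohomology $H^*_{S^1}(M)$ is free over $\R[b]$ \cite{kirwan}, and $V$ is its reduction modulo $b^2$. A class $D \in H^2(P_\phi)$ has a unique equivariant lift, which acts on the even and odd parts of $H^*_{S^1}(M)$ with traces $\tau^\pm(D) \, b$.

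After inverting $b$, restriction identifies $H^*_{S^1}(M)$ with $\bigoplus_Z H^*(Z)[b^{\pm 1}]$, where $Z$ runs over the components of the fixed locus. On the summand of $Z$, the lift acts as the sum of a scalar $w_Z(D) \, b$ and a nilpotent operator. Therefore
\begin{equation}
    \tau^\pm(D) = \sum_Z w_Z(D) \dim H^\pm(Z),
\end{equation}
where $H^\pm(Z)$ are the even and odd cohomology of $Z$. Up to an overall sign fixed by conventions, $w_Z(c)$ is the sum of the isotropy weights at $Z$ and $w_Z(u) = G(Z)$. Theorem \ref{hofer} now reads
\begin{equation}
    \|\phi\|_\infty \geq \frac{1}{r^+} \Big| \sum_Z G(Z) \dim H^+(Z) \Big|.
\end{equation}

\subsection{Toric manifolds}
Let $M$ be toric, and let $\phi$ be the circle generated by a lattice vector $\xi$. Each $Z$ corresponds to a face of the moment polytope, and $\dim H^+(Z)$ is the number of vertices of that face. Hence
\begin{equation}
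    \|\phi\|_\infty \geq |\langle \xi, B_0 - B_n \rangle|,
\end{equation}
where $B_0$ is the centroid of the vertices and $B_n$ is the center of mass of the polytope. For example, the one-point blow-up of $\CP^2$ has polytope $\{ x, y \geq 0, \ \varepsilon \leq x + y \leq 1 \}$. For the circle generated by $x + y$, the bound is
\begin{equation}
    \frac{2 (1 - \varepsilon^3)}{3 (1 - \varepsilon^2)} - \frac{1 + \varepsilon}{2} = \frac{(1 - \varepsilon)^2}{6 (1 + \varepsilon)}.
\end{equation}
This is positive for all $0 < \varepsilon < 1$, while $I$ is defined only at the monotone value $\varepsilon = 1/3$.

\end{document}
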